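\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\Sp}{{\mathcal S}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\ZZ}{{\mathcal Z}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\Thn}{\Theta_{\mathrm{null}}}
\newcommand{\Pf}{\operatorname{Pf}}
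\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\we}{\wedge}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\newcommand{\me}{\widetilde{\alpha}}
\newcommand{\Lt}{{\textstyle\bigwedge^2}}

\numberwithin{equation}{section}

\title{A Riemann--Kempf theorem for theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theta-null divisor in the moduli space of even spin curves is known to be smooth at the points where the theta-characteristic has exactly two independent sections. We describe its singularities at all the other points, in every genus. Its multiplicity at $(C,L)$ is $h^0(L)/2$, its tangent cone is given by the Pfaffian of the matrix of Wronskians, and both the divisor and the cone are normal with rational singularities. The minimal exponent of every singular point lies between $5/2$ and $3$. We also find the multiplicities and tangent cones of the locus of odd theta-characteristics with at least three sections, and show that it too has rational singularities.
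\end{abstract}

\maketitle

\section{Introduction}

The zeros of the theta function $\theta(\tau,z)$ of a curve $C$, viewed as a function of $z$, are described by two classical theorems. Riemann showed that the theta divisor has multiplicity $h^0(L)$ at a line bundle $L$ of degree $g-1$. Kempf \cite{Kempf} showed that the tangent cone is given by the determinant of the multiplication map for the sections of $L$ and $\om_C\otimes L^{-1}$, and that the theta divisor has rational singularities. The last statement was extended to all irreducible theta divisors by Ein and Lazarsfeld \cite{EL}. These theorems hold at every point and need no generality assumption.

One can instead fix an even half-integer characteristic, set $z=0$ and let the curve vary. The resulting theta constant vanishes on the {\it theta-null divisor}
$$\Thn=\{(C,L)\mid h^0(L)>0\}\subset\Sp_g^+,$$
where $\Sp_g^+$ is the moduli stack of curves of genus $g$ with an even theta-characteristic. Building on the work of Mumford \cite{Mumford}, Harris \cite{Harris} found Pfaffian equations for the loci where $h^0(L)$ jumps. Teixidor i Bigas bounded the dimensions of these loci and proved that the divisor of curves with a vanishing theta-null is irreducible \cite{T1,T2}. Nagaraj \cite{Nagaraj} computed their tangent spaces, which shows that $\Thn$ is smooth where $h^0(L)=2$. The theta constant vanishes doubly along $\Thn$, see \cite{Tsuyumine,SB}. For $g\ge7$ there are also points with $h^0(L)\ge4$. The family of all curves need not be transversal to the rank stratification at such points, and the deeper strata can have excess dimension, so the singularities are not those of a generic Pfaffian. As far as we know, the analogues of the theorems of Riemann and Kempf have not been established there.

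Our main result, Theorem \ref{even-thm}, is that both analogues hold at every point, in every genus. Let $s_1,\dots,s_n$ be a basis of $H^0(C,L)$. The Wronskians $s_is_j'-s_i's_j$ are quadratic differentials, and hence linear forms on the tangent space to $\Sp_g^+$. We prove that the tangent cone to $\Thn$ at $(C,L)$ is the hypersurface
$$\Pf\,(s_is_j'-s_i's_j)=0,$$
that this cone is irreducible with rational singularities, and that $\Thn$ itself is normal with rational singularities. In particular, an even theta constant vanishes on Teichm\"uller space to order exactly $h^0(L)$. (On the Siegel space the order is $h^0(L)/2$, by the heat equation.) We also bound the minimal exponent, an invariant that exceeds $1$ precisely for rational hypersurface singularities \cite{Saito1} and that was studied for theta divisors in \cite{SY}. At every singular point of $\Thn$ it lies between $5/2$ and $3$, and the lower bound is attained in genus $7$.

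Our second result, Theorem \ref{odd-thm}, concerns the locus of odd theta-characteristics with $h^0(L)\ge3$, which has codimension $3$ by \cite{T1}. We show that it is normal and Gorenstein with rational singularities, and that its multiplicity at a point with $h^0(L)=n$ is $n(n^2-1)/24$. For the loci $h^0(L)\ge c$ with $c\ge4$ the corresponding statement fails in general. We prove it at the points where no linear relation among the Wronskians has rank at most $c$.

The only geometric input beyond the Pfaffian equations is that two independent sections have nonzero Wronskian. This is an alternating version of the condition used by Kempf, which Eisenbud \cite{Eisenbud} later developed into the theory of $k$-generic matrices. Pfaffians of this kind also occur for Prym theta divisors \cite{SV,CM} and for paracanonical systems on irregular surfaces \cite{MPP}. Kempf resolves his cone by a vector bundle over a projective space. In our case the corresponding incidence variety over the Grassmannian of pencils in $H^0(L)$ need not be a vector bundle, and we argue by induction on $h^0(L)$ instead.

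Section \ref{spin-sec} recalls the local equations and computes their linear terms. Section \ref{pf-sec} contains the induction. Away from its vertex, the tangent cone is defined by a smaller matrix with the same nondegeneracy property. At the vertex, this property provides enough variables to make the $a$-invariant negative. Section \ref{me-sec} runs the same induction for minimal exponents. In Section \ref{app-sec} we return to spin curves and work out the hyperelliptic case.

\subsection*{Conventions}
We work over $\C$, and points are closed. Curves are smooth, projective and connected, of genus $g\ge2$; we do not consider the boundary of the moduli space. Local statements about stacks refer to \'etale charts. Rational singularities are normal by definition. The $a$-invariant of a graded Cohen--Macaulay algebra is the degree of its Hilbert series as a rational function.

\section{Spin curves}\label{spin-sec}

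The material of this section is standard. We include proofs in order to have the statements in the form that we need.

\subsection{The jumping loci}
Let $\Sp_g$ be the stack of curves $C$ of genus $g$ together with a line bundle $L$ and an isomorphism $L^2\simeq\om_C$. It is \'etale over the moduli stack of curves, so it is smooth, with cotangent space $H^0(C,\om_C^2)$ at $(C,L)$. The parity of $h^0(L)$ is locally constant \cite{Mumford}, and we write $\Sp_g=\Sp_g^+\sqcup\Sp_g^-$ accordingly. For $c\ge2$ we set
$$\ZZ_c=\{(C,L)\mid h^0(L)\ge c,\ \ h^0(L)\equiv c \bmod 2\},$$
with the {\it reduced} structure. Thus $\ZZ_2=\Thn$.

\subsection{The Gaussian map}

\begin{definition}
Let $V$ and $W$ be finite dimensional vector spaces. A linear map $\ga:\Lt V\to W$ is {\it $c$-injective} if it is injective on $\Lt U$ for every subspace $U\subset V$ of dimension at most $c$.
\end{definition}

Equivalently, $\ker\ga$ contains no nonzero tensor of rank at most $c$, where the rank is that of the corresponding alternating matrix. The property is inherited by the restriction of $\ga$ to $\Lt U$, for any subspace $U\subset V$.

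\begin{lemma}\label{rank-lem}
If $\ga$ is $2k$-injective and $n=\dim V\ge2k$, then $\rk\ga\ge k(2n-2k-1)$.
\end{lemma}

\begin{proof}
The tensors of rank at most $2k$ form a closed cone of dimension $\binom n2-\binom{n-2k}2=k(2n-2k-1)$. A linear subspace meeting this cone only at the origin has at least this codimension.
\end{proof}

The {\it Gaussian map} of a spin curve is
$$\ga_L:\Lt H^0(C,L)\to H^0(C,\om_C^2),\qquad a\,dz^{1/2}\we b\,dz^{1/2}\mapsto(ab'-a'b)\,dz^2.$$
It does not depend on the local coordinate $z$, since $\ga_L(s\we t)=s^2\,d(t/s)$ for $s\neq0$.

\begin{lemma}\label{wr-lem}
The map $\ga_L$ is $3$-injective for every spin curve $(C,L)$.
\end{lemma}

\begin{proof}
A nonzero tensor of rank at most $3$ has the form $s\we t$ with $s$ and $t$ independent. The function $t/s$ is nonconstant, so $d(t/s)\neq0$.
\end{proof}

\subsection{Local equations}
Let $S$ be a smooth variety, $x\in S$ a point with ideal $\fm$, and $A=(a_{ij})$ an alternating $n\times n$ matrix with entries in $\fm$. The {\it linear part} of $A$ at $x$ is the map
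$$\Lt\C^n\to\fm/\fm^2,\qquad e_i\we e_j\mapsto a_{ij}\bmod\fm^2.$$

The first half of the next statement goes back to \cite{Mumford,Harris}; we use the reduction by an isotropic subbundle as presented in \cite[Sec.\ 4]{FKP}. The second half is the computation of \cite{Nagaraj}.

\begin{prop}\label{local-prop}
Let $(C,L)$ be a spin curve with $h^0(L)=n$. There are an \'etale neighborhood $(S,x)$ of $(C,L)$ in $\Sp_g$, with universal family $(\pi:\CC\to S,\LL)$, and an alternating $n\times n$ matrix $A$ of regular functions vanishing at $x$, with the following properties.

\noindent
(i) The complex $[\OO_S^n\xrightarrow{A}\OO_S^n]$ represents $R\pi_*\LL$. In particular, $h^0(\LL_y)=\dim\ker A(y)$ for all $y\in S$.

\noindent
(ii) Under the identification $\C^n=H^0(C,L)$, the linear part of $A$ at $x$ is $\pm\frac12\ga_L$.
\end{prop}

\begin{proof}
(i) We may assume that $\pi$ has a section $p$. Fix $d\ge g$. The bundle $\VV=\pi_*(\LL(dp)/\LL(-dp))$ has rank $2d$ and carries the nondegenerate symmetric form $\Res_p(st)$. The subbundles
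$$\VV_1=\pi_*\LL(dp),\qquad\VV_2=\pi_*(\LL/\LL(-dp))$$
have rank $d$ and are isotropic, the first one by the residue theorem. The complex $[\VV_1\to\VV/\VV_2]$ represents $R\pi_*\LL$. The fibers of $\VV_1$ and $\VV_2$ at $x$ meet in $H=H^0(C,L)$.

Shrinking $S$, choose a subbundle $M\subset\VV_1$ whose fiber at $x$ is a complement to $H$. Near $x$ the map $M\to\VV/\VV_2=\VV_2^\vee$ is injective on fibers. Hence $\ov\VV=M^\perp/M$ is an orthogonal bundle of rank $2n$ with maximal isotropic subbundles $\ov\VV_1=\VV_1/M$ and $\ov\VV_2=\VV_2\cap M^\perp$. Dividing both terms of our complex by $M$, we get the quasi-isomorphic complex $[\ov\VV_1\to\ov\VV/\ov\VV_2]$.

Both $\ov\VV_1$ and $\ov\VV_2$ have fiber $H$ at $x$. Choose an isotropic complement to $\ov\VV_2$ and identify it with $\ov\VV_2^\vee$. Near $x$ the subbundle $\ov\VV_1$ is the graph of a map $A:\ov\VV_2\to\ov\VV_2^\vee$ with $A(x)=0$. This map is alternating because $\ov\VV_1$ is isotropic. A trivialization of $\ov\VV_2$ gives the required matrix. The resulting isomorphism $H^1(C,L)\simeq H^\vee$ is given by residues, so it is Serre duality.

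(ii) Let $v$ be a tangent vector at $x$. By (i), the derivative of $A$ along $v$ is the obstruction $H^0(C,L)\to H^1(C,L)$ to extending sections to the corresponding first order deformation. Represent $v\in H^1(C,T_C)$ by a vector field $\phi\,\partial_z$ on a punctured formal disk around $p(x)$. The deformation of $L$ is glued by the Lie derivative
$$a\,dz^{1/2}\mapsto(\phi a'+\tfrac12\phi'a)\,dz^{1/2},$$
and this expression represents the obstruction, up to sign. Its pairing with a global section $b\,dz^{1/2}$ is
$$\Res\,(\phi a'b+\tfrac12\phi'ab)\,dz=\tfrac12\Res\,\phi\,(a'b-ab')\,dz,$$
because $d(\phi ab)$ has no residue. The right-hand side is $-\frac12$ times the pairing of $v$ with the Wronskian.
\end{proof}

\subsection{Theta constants}
Over a small analytic neighborhood of $x$, choose a symplectic basis of the homology of the fibers. Let $\tau$ be the period matrix, $\delta$ the characteristic of $\LL$, and $\theta_\LL=\theta[\delta](\tau,0)$.

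\begin{lemma}\label{theta-lem}
If $n$ is even, then $\theta_\LL$ is a unit times $\Pf(A)^2$ near $x$.
\end{lemma}

\begin{proof}
In the relative Jacobian consider the divisor of line bundles $\eta$ with $h^0(\LL\otimes\eta)>0$. Both $\theta[\delta](\tau,z)$ and the determinant of a square matrix representing $R\pi_*(\LL\otimes\eta)$ are local equations of this divisor, and both are reduced on each fiber. Hence they differ by a unit. Restricting to $z=0$ gives $\det A=\Pf(A)^2$.
\end{proof}

\section{Pfaffian loci}\label{pf-sec}

In this section $n\ge c\ge2$ and $n\equiv c\bmod2$. For an alternating $n\times n$ matrix $A$ of functions on a smooth variety $S$, we denote by $P_c(A)\subset S$ the subscheme defined by the Pfaffians of the principal submatrices of size $n-c+2$. Its points are those where $\dim\ker A\ge c$. A linear map $\ga:\Lt\C^n\to W$ is an alternating matrix of linear functions on $W^\vee$, so it defines a cone $P_c(\ga)\subset W^\vee$.

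\subsection{The generic matrix}\label{generic-sec}
Let $Y=(y_{ij})$ be the alternating matrix of independent variables, and let $R_{n,c}$ be the graded coordinate ring of $P_c(Y)$. The scheme $P_c(Y)$ is Gorenstein of codimension $\binom c2$ \cite{KL}. The $a$-invariant of $R_{n,c}$ is $-n(n-c)/2$ \cite{BH}, and its degree is
\begin{equation}\label{degree-eq}
e_{n,c}=\frac1{2^{c-1}}\prod_{i=0}^{c-2}\binom{n+i}{c-1-i}\Big/\binom{2i+1}{i},
\end{equation}
see \cite{HT}. In particular, $e_{n,2}=n/2$ and $e_{n,3}=n(n^2-1)/24$. For $c=2$ these facts are immediate, and for $c=3$ they follow from the resolution of Buchsbaum and Eisenbud \cite{BE}.

\begin{lemma}\label{pullback-lem}
(i) Every irreducible component of $P_c(A)$ has codimension at most $\binom c2$. If the codimension of $P_c(A)$ at a point equals $\binom c2$, then $P_c(A)$ is Gorenstein at that point.

\noindent
(ii) If $P_c(\ga)\subset W^\vee$ has codimension $\binom c2$, then its coordinate ring has degree $e_{n,c}$ and $a$-invariant
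$$\frac{n(c-1)}2-\dim W.$$
\end{lemma}

\begin{proof}
The scheme $P_c(A)$ is cut out of the Gorenstein scheme $S\times P_c(Y)$ by the $\binom n2$ equations $y_{ij}=a_{ij}$. This gives the bound. In the case of equality the equations form a regular sequence, which proves (i). In (ii) we divide $\Sym W\otimes R_{n,c}$ by a regular sequence of $\binom n2$ linear forms. The degree is unchanged, and the $a$-invariant becomes $-\dim W-n(n-c)/2+\binom n2$.
\end{proof}

The next lemma describes the cone $P_c(\ga)$ near an arbitrary point.

\begin{lemma}\label{schur-lem}
Let $w\in P_c(\ga)$, and let $U\subset\C^n$ be the kernel of the alternating form $w\circ\ga$. On a neighborhood of $w$ in $W^\vee$ there is an alternating matrix $A'$ of size $n'=\dim U$, vanishing at $w$, whose linear part is the restriction of $\ga$ to $\Lt U$, and such that $P_c(\ga)=P_c(A')$ as schemes. If $n$ is even, then $\Pf(\ga)$ is a unit times $\Pf(A')$.
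\end{lemma}

\begin{proof}
Choose a complement to $U$ and write $\ga$ in block form as
$$\begin{pmatrix}A_{11}&A_{12}\\-A_{12}^t&A_{22}\end{pmatrix}.$$
The blocks $A_{11}$ and $A_{12}$ vanish at $w$, and $A_{22}$ is invertible near $w$. There our matrix is congruent to the direct sum of
$$A'=A_{11}+A_{12}A_{22}^{-1}A_{12}^t$$
and $A_{22}$. The second term of $A'$ vanishes to second order at $w$, so the linear part is as stated.

The ideal of Pfaffians of size $2j$ of an alternating form $\beta$ is generated by the coefficients of $\beta^j$ in the exterior algebra. In particular, it is invariant under congruence and decreases as $j$ grows. Let $\beta=\beta'+\beta''$ be a direct sum, with $\beta''$ nondegenerate of rank $n-n'$. Expanding $(\beta'+\beta'')^j$ shows that this ideal is the ideal of Pfaffians of size $2j-(n-n')$ of $\beta'$. Take $2j=n-c+2$, and for the last assertion take $2j=n$.
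\end{proof}

\subsection{Passing to the tangent cone}\label{cone-sec}
We use two criteria for rational singularities.

\medskip
\noindent
(E) (Elkik \cite{Elkik}) If a Cartier divisor in a scheme of finite type has rational singularities at a point, then so does the ambient scheme, in a neighborhood of that point.

\medskip
\noindent
(FW) (Flenner \cite{Flenner}, Watanabe \cite{Watanabe}) Let $R=\bigoplus_{i\ge0}R_i$ be a finitely generated normal graded algebra with $R_0=\C$. If $R$ is Cohen--Macaulay, has negative $a$-invariant, and has rational singularities away from the vertex, then it has rational singularities.

\medskip
Let $S$ be a smooth affine variety and let $A$ vanish at $x\in S$, with linear part $\ga$. Consider the deformation to the tangent space
$$\XX=\Spec\bigoplus_{i\in\Z}\fm^it^{-i}\to\A^1=\Spec\C[t],$$
where $\fm^i=\OO(S)$ for $i\le0$. This morphism is smooth. It is the product $S\times\G_m$ over $t\ne0$, and its fiber over $t=0$ is $T_xS$. The closure of $\{x\}\times\G_m$ is a section passing through the origin of $T_xS$. The matrix $t^{-1}A$ is regular on $\XX$ and restricts to $\ga$ on the special fiber.

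\begin{lemma}\label{cone-lem}
Assume that $P_c(\ga)\subset T_xS$ has codimension $\binom c2$. Then it is the tangent cone to $P_c(A)$ at $x$, as a scheme. If moreover $P_c(\ga)$ has rational singularities, then so does $P_c(A)$ near $x$.
\end{lemma}

\begin{proof}
Let $\PP=P_c(t^{-1}A)\subset\XX$. Its special fiber is $P_c(\ga)$, so along this fiber $\dim\PP\le\dim\XX-\binom c2$. By Lemma \ref{pullback-lem}(i), equality holds and $\PP$ is Cohen--Macaulay there. The equation $t=0$ lowers the dimension by one, so $t$ is not a zero divisor on $\PP$. Thus $\PP$ is the schematic closure of $P_c(A)\times\G_m$. That closure is the deformation of $P_c(A)$ to its tangent cone at $x$, which proves the first claim.

If $P_c(\ga)$ has rational singularities, then by (E) so does $\PP$ near the special fiber. Hence $P_c(A)\times\G_m$ has rational singularities near $(x,t)$ for some $t\ne0$. The second claim follows.
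\end{proof}

\subsection{Rational singularities}

\begin{theorem}\label{pf-thm}
Let $A$ be an alternating $n\times n$ matrix of functions on a smooth variety $S$, vanishing at $x$, and assume that its linear part $\ga$ is $c$-injective.

\noindent
(i) The cone $P_c(\ga)$ is irreducible and Gorenstein, of codimension $\binom c2$ and degree $e_{n,c}$, and has rational singularities.

\noindent
(ii) Near $x$ the scheme $P_c(A)$ is Gorenstein of codimension $\binom c2$ and has rational singularities. Its tangent cone at $x$ is $P_c(\ga)$, and its multiplicity is $e_{n,c}$. It is smooth at $x$ if and only if $n=c$.
\end{theorem}

\begin{proof}
We first show that (i) implies (ii). Everything except the last sentence follows from Lemmas \ref{cone-lem} and \ref{pullback-lem}(i). If $n=c$, then $\ga$ is injective and $P_c(A)$ is defined by the entries of $A$, so it is smooth at $x$. If $n>c$, then its ideal is nonzero and contained in $\fm^2$, so it is singular at $x$.

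We prove (i) by induction on $n$, with $c$ fixed. Replacing the target of $\ga$ by its image only removes a factor that is an affine space. So we may assume that $\ga:\Lt\C^n\to W$ is surjective. If $n=c$, then $P_c(\ga)$ is a reduced point.

Let $n\ge c+2$, and set $N=\dim W$ and $k=\lfloor c/2\rfloor$. Since $n\ge2k+2$, Lemma \ref{rank-lem} gives
\begin{equation}\label{main-ineq}
N\ \ge\ k(2n-2k-1)\ >\ kn\ \ge\ \frac{n(c-1)}2\ \ge\ \binom c2+1.
\end{equation}

Let $w$ be a nonzero point of $P_c(\ga)$. As $\ga$ is surjective, the form $w\circ\ga$ is nonzero. Its kernel $U$ therefore has dimension $n'$ with $c\le n'<n$ and $n'\equiv c\bmod2$. The restriction of $\ga$ to $\Lt U$ is again $c$-injective. By Lemma \ref{schur-lem} and statement (ii) for $n'$, the scheme $P_c(\ga)$ has codimension $\binom c2$ and rational singularities near $w$.

It remains to treat the origin. By \eqref{main-ineq} and Lemma \ref{pullback-lem}(i), every component of $P_c(\ga)$ has dimension at least $N-\binom c2\ge2$. In particular, every component contains nonzero points, so $P_c(\ga)$ has codimension $\binom c2$ and is Gorenstein. It is normal away from the origin and has dimension at least $2$, so it is normal by Serre's criterion. Being a cone, it is connected, and hence irreducible. By Lemma \ref{pullback-lem}(ii), its degree is $e_{n,c}$ and its $a$-invariant is $n(c-1)/2-N$. This number is negative by \eqref{main-ineq}, and (FW) completes the induction.
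\end{proof}

\section{The minimal exponent}\label{me-sec}

\subsection{Definition and semicontinuity}
Let $f$ be a nonzero regular function on a smooth variety, and let $\DD$ be the sheaf of differential operators. The Bernstein--Sato polynomial $b_{f,x}(s)$ is the minimal polynomial of $s$ on the stalk at $x$ of
$$\MM=\DD[s]f^s/\DD[s]f^{s+1}.$$
We denote by $\wt b_{f,x}(s)$ the minimal polynomial of $s$ on the stalk of $\wt\MM=(s+1)\MM$. It equals $b_{f,x}(s)/(s+1)$ if $f(x)=0$, and equals $1$ otherwise. Its roots are negative rational numbers. The {\it minimal exponent} $\me_x(f)$ is the negative of the largest root, or $\infty$ if there are no roots, as happens at smooth points of $f=0$.

The minimal exponent depends only on the analytic germ of the divisor of $f$, and is unchanged by taking a product with a smooth variety. The log canonical threshold equals $\min(\me_x(f),1)$. A quadratic form of rank $r\ge2$ has minimal exponent $r/2$ at the origin. We need two results of Musta\c{t}\u{a} and Popa \cite[Thm.\ E]{MP}.

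\medskip
\noindent
(MP1) If $S'$ is a smooth subvariety through a zero $x$ of $f$, and $f|_{S'}\neq0$, then $\me_x(f|_{S'})\le\me_x(f)$.

\medskip
\noindent
(MP2) Let $\XX\to T$ be a smooth morphism of smooth varieties with a section $\sigma$. Suppose that the divisor of $F\in\OO(\XX)$ contains $\sigma(T)$ and contains no fiber. Then $t\mapsto\me_{\sigma(t)}(F|_{\XX_t})$ is lower semicontinuous.

\subsection{Homogeneous polynomials}
The following estimate takes the place of (FW). Results of this type are known, see \cite{Saito2,Park}, and the inequality that we need has a short proof.

\begin{lemma}\label{euler-lem}
Let $f$ be a nonzero homogeneous polynomial of degree $m\ge1$ on $\C^N$. Then
$$\me_0(f)\ge\min\Bigl(\frac Nm,\ \inf_{w\ne0}\me_w(f)\Bigr).$$
\end{lemma}

\begin{proof}
Let $-\alpha$ be a root of $\wt b_{f,0}$ that is not a root of $\wt b_{f,w}$ for any $w\ne0$. It is enough to show that $\alpha\ge N/m$. The $\DD$-module $\NN=\wt\MM/(s+\alpha)\wt\MM$ is supported at the origin. It is nonzero, since otherwise $\wt b_{f,0}(s)/(s+\alpha)$ would annihilate the stalk of $\wt\MM$ at $0$. It is generated by the class $u$ of $(s+1)f^s$, so $u\neq0$.

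The Euler field $E=\sum y_i\partial_i$ satisfies $Ef^s=msf^s$, and hence $Eu=-m\alpha u$. By Kashiwara's equivalence, $\NN$ is a direct sum of copies of the module $\C[\partial_1,\dots,\partial_N]\delta$ generated by the delta function. The eigenvalues of $E$ on this module are $-N,-N-1,\dots$. Therefore $m\alpha\ge N$.
\end{proof}

\subsection{The case of Pfaffians}

\begin{prop}\label{me-prop}
Let $A$ be an alternating matrix of size $n=2m\ge4$ on a smooth variety $S$, vanishing at $x$, with $2$-injective linear part $\ga$. Then
$$\tfrac52\le\me_x(\Pf A)\le3.$$
If $\ga$ is $4$-injective, then $\me_x(\Pf A)=3$.
\end{prop}

\begin{proof}
We prove the lower bounds by induction on $m$, starting from $m=1$, where the divisor is smooth and the exponent is $\infty$. By Theorem \ref{pf-thm}, $\Pf\ga\neq0$. Apply (MP2) to the family $\XX\to\A^1$ of Section \ref{cone-sec} and the function $\Pf(t^{-1}A)$. We obtain
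$$\me_x(\Pf A)\ge\me_0(\Pf\ga).$$
To bound the right-hand side we may assume that $\ga$ is surjective, of rank $N$. At a nonzero point of $\Pf\ga=0$, Lemma \ref{schur-lem} and the induction hypothesis show that the exponent is at least $5/2$, or at least $3$ in the $4$-injective case. By Lemma \ref{rank-lem}, in the two cases we have
$$\frac Nm\ge\frac{4m-3}m\ge\frac52,\qquad\text{respectively}\qquad\frac Nm\ge\frac{8m-10}m\ge3.$$
Lemma \ref{euler-lem} now gives the lower bounds.

For the upper bound, consider the generic matrix $Y$ of size $n$. By Lemma \ref{schur-lem}, near a matrix with four-dimensional kernel $\Pf Y$ is a unit times a nondegenerate quadratic form in six of the local coordinates. So its exponent there is $3$. Such matrices come arbitrarily close to the origin, and the polynomial $\wt b$ at the origin is divisible by those at nearby points. Hence $\me_0(\Pf Y)\le3$. Now view $\Pf Y$ as a function on $S\times(\Lt\C^n)^\vee$ and apply (MP1) to the graph of $A$.
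\end{proof}

\section{Application to loci of theta-characteristics}\label{app-sec}

\subsection{The general statement}

\begin{theorem}\label{general-thm}
Let $(C,L)\in\ZZ_c$ and $n=h^0(L)$, and assume that $\ga_L$ is $c$-injective. Then near $(C,L)$ the locus $\ZZ_c$ is Gorenstein of codimension $\binom c2$ and has rational singularities. Its tangent cone at $(C,L)$ is
$$P_c(\ga_L)\subset H^1(C,T_C),$$
which is irreducible and has rational singularities. Its multiplicity is the number $e_{n,c}$ of \eqref{degree-eq}, and it is smooth at $(C,L)$ if and only if $n=c$.
\end{theorem}

\begin{proof}
Take $S$, $x$ and $A$ as in Proposition \ref{local-prop}. The linear part of $A$ is a nonzero multiple of $\ga_L$, so Theorem \ref{pf-thm} applies. In particular, $P_c(A)$ is reduced near $x$. It has the same points as the preimage of $\ZZ_c$ in $S$, so the two schemes agree near $x$. All the assertions now follow from Theorem \ref{pf-thm}.
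\end{proof}

If $\ga_L$ is injective, then $A$ is a smooth map near $x$ and the theorem reduces to the case of the generic matrix. This is the situation studied by Farkas \cite{Farkas}. For $c=2$ and $c=3$ the hypothesis of the theorem always holds, however large the kernel of $\ga_L$ is.

\subsection{The theta-null divisor}

\begin{theorem}\label{even-thm}
Let $(C,L)\in\Thn$, and let $s_1,\dots,s_n$ be a basis of $H^0(C,L)$.

\noindent
(i) The multiplicity of $\Thn$ at $(C,L)$ is $n/2$. The tangent cone is the hypersurface $\Pf(\ga_L(s_i\we s_j))=0$ in $H^1(C,T_C)$. It is irreducible and normal, with rational singularities.

\noindent
(ii) The divisor $\Thn$ is normal and locally factorial, and has rational singularities. Its singular locus is $\ZZ_4$.

\noindent
(iii) If $n\ge4$, then the minimal exponent of $\Thn$ at $(C,L)$ lies between $5/2$ and $3$. It equals $3$ if $\ga_L$ is $4$-injective.
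\end{theorem}

\begin{proof}
By Lemma \ref{wr-lem}, we can apply Theorem \ref{general-thm} with $c=2$, as well as Proposition \ref{me-prop}. This proves everything except factoriality.

Near a point with $h^0(L)=n\ge2$, the locus $h^0=n$ is the zero set of the matrix $A$. By Lemma \ref{rank-lem}, its codimension in $\Sp_g$ is at least $\rk\ga_L\ge2n-3$ (this bound is in \cite{T1}). Hence $\ZZ_4$ has codimension at least $4$ in $\Thn$. A local complete intersection that is regular in codimension at most $3$ is locally factorial \cite[Exp.\ XI, Cor.\ 3.14]{SGA2}.
\end{proof}

\begin{cor}
An even theta constant $\theta_\LL$, viewed as a function on Teichm\"uller space, vanishes at $(C,L)$ to order exactly $h^0(L)$. Its leading term is a nonzero multiple of $\det(\ga_L(s_i\we s_j))$. Near any of its zeros, $|\theta_\LL|^{-a}$ is integrable if and only if $a<1$.
\end{cor}

\begin{proof}
By Lemma \ref{theta-lem}, $\theta_\LL$ is a unit times $\Pf(A)^2$. The leading term of $\Pf A$ is given by Theorem \ref{even-thm}(i), and its log canonical threshold is $1$ by Theorem \ref{even-thm}(ii) and (iii).
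\end{proof}

\subsection{Odd theta-characteristics}

\begin{theorem}\label{odd-thm}
The locus $\ZZ_3\subset\Sp_g^-$ is normal and Gorenstein of pure codimension $3$, and has rational singularities. Its singular locus is $\ZZ_5$. At a point with $h^0(L)=n$ it has multiplicity $n(n^2-1)/24$. The tangent cone is defined by the $n$ principal Pfaffians of size $n-1$ of the matrix $(\ga_L(s_i\we s_j))$, and it is irreducible with rational singularities.
\end{theorem}

\begin{proof}
Combine Lemma \ref{wr-lem} with Theorem \ref{general-thm} for $c=3$.
\end{proof}

\begin{cor}
For $c=2$ and $c=3$, the coarse space of $\ZZ_c$ is the normalization of its image in the coarse moduli space of curves.
\end{cor}

\begin{proof}
The coarse space is locally a quotient of a normal variety by a finite group, so it is normal. It has pure dimension and is finite over its image. By \cite{T1}, the general curve in each component of the image has only one theta-characteristic with $c$ sections. Hence the map is birational.
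\end{proof}

\subsection{Computation for hyperelliptic curves}
Let $C$ be hyperelliptic, with a function $t$ of degree $2$, and let $h^0(L)=n\ge2$. The moving part of $|L|$ is a multiple of the hyperelliptic pencil, so $H^0(C,L)$ has a basis $\sigma,t\sigma,\dots,t^{n-1}\sigma$. We have
$$\ga_L(t^i\sigma\we t^j\sigma)=(j-i)\,y_{i+j-1},\qquad\text{where }\ y_l=t^l\sigma^2\,dt,\quad 0\le l\le2n-4.$$
The $y_l$ are linearly independent. Thus $\ga_L$ has rank $2n-3$, the least value allowed by Lemma \ref{rank-lem}, and for even $n$ the tangent cone to $\Thn$ is
$$\Pf\bigl((j-i)\,y_{i+j-1}\bigr)_{0\le i,j\le n-1}=0.$$
For $n=4$ this is the quadric $y_0y_4-4y_1y_3+3y_2^2=0$, of rank $5$.

\begin{prop}
Let $C$ be hyperelliptic of genus $7$ and let $L$ be three times the hyperelliptic pencil. Near $(C,L)$ the divisor $\Thn$ is defined, in suitable analytic coordinates, by a sum of five squares. In particular, its minimal exponent is $5/2$, and $\ZZ_4$ has codimension $5$ at $(C,L)$.
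\end{prop}

\begin{proof}
The hyperelliptic locus is smooth of codimension $g-2=5$, and $h^0(L)=4$ along it. So a local equation of $\Thn$ vanishes on this locus together with its differential. Its Hessian at $(C,L)$ has rank $5$ by the above computation. The Morse--Bott lemma gives the normal form. The last assertion holds because $\ZZ_4$ is the singular locus of $\Thn$.
\end{proof}

Thus the lower bound in Theorem \ref{even-thm}(iii) is attained, and the hypothesis of Theorem \ref{general-thm} cannot be dropped for $c=4$.

\end{document}
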